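\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,graphicx}

\begin{document}

\title{The Price of Anarchy of Sequential Auctions\\ of Identical Items Is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sequential Auctions of Identical Items}
\institute{}
\maketitle

\begin{abstract}
We consider sequential first-price auctions of $m$ identical items to bidders with decreasing marginal values, at subgame perfect equilibria that survive iterated elimination of weakly dominated strategies. With two bidders the price of anarchy is known to be $e/(e-1)$. We show that with four or more bidders it is $\Theta(m)$. Earlier linear lower bounds either rely on an unfavorable order of heterogeneous items or use dominated threats. Ours does neither, so no rule for ordering the items can guarantee approximate efficiency at all such equilibria, even for gross substitutes valuations. The inefficient outcome is also the one the bidders prefer: in our instance, every such equilibrium with more than constant welfare is strictly worse for every bidder than the one we construct. The lower bound carries over to second-price auctions. It loses only a factor $O(\log(1/\epsilon))$ for valuations within $\epsilon$ of additive, although additive valuations give full efficiency.
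\end{abstract}

\section{Introduction}

A seller has many copies of one good, such as cases of a wine or blocks of bandwidth, and sells them one after another, each to the highest bidder. A buyer may want several copies, and values each additional copy no more than the previous one. This is the classical model of a sequential multiunit auction \cite{GS01}. The buyers have an incentive to hold back, since conceding an item to a rival may lower later prices. How much welfare can be lost in this way?

For two buyers the loss is small. Equilibrium payoffs are unique once weakly dominated strategies are iteratively eliminated \cite{GS01}, and the welfare is at least a $1-1/e$ fraction of the optimum \cite{AV23}. For more buyers, to our knowledge, neither a constant upper bound nor a superconstant lower bound was known under this refinement.

For heterogeneous items, Feldman, Lucier and Syrgkanis \cite{FLS13} proved a lower bound of $\Omega(\min\{n,m\})$ with $n$ bidders and $m$ items, even when each bidder is additive or unit-demand. Their construction needs certain items to be sold last. They therefore asked whether the seller can always restore approximate efficiency by choosing the order of sale. For unit-demand bidders a good order does exist \cite{HM15}. Identical items are the natural test of the general question, because they leave the seller nothing to choose.

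We ask: \emph{with identical items and decreasing marginal values, does every equilibrium that survives elimination of dominated strategies obtain a constant fraction of the optimal welfare?} We show that the answer is no, by the largest possible margin up to a constant factor.

\begin{itemize}
\item \emph{A tight bound.} There is an instance with four bidders in which the optimal welfare exceeds $m$, and an equilibrium surviving the refinement has welfare below $79$. The price of anarchy is thus $\Theta(m)$ for every $n\ge4$ (Theorem~\ref{thm:main}). In particular, no ordering rule gives a sublinear guarantee for gross substitutes valuations.
\item \emph{Nearly additive bidders.} With additive valuations all such equilibria are efficient. Changing the value of each bundle by at most $\epsilon$ can raise the price of anarchy to $\Omega(m/\log(1/\epsilon))$ (Theorem~\ref{thm:near}).
\item \emph{The bidders prefer the bad outcome.} In our main instance, every such equilibrium is either competitive and efficient, or has welfare below $79$. All four bidders strictly prefer the equilibrium we construct to the competitive ones (Theorem~\ref{thm:select}).
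\end{itemize}

Our instance also has an efficient equilibrium, so we do not obtain a lower bound on the price of stability. The case of exactly three bidders also remains open. We return to both points in Section~\ref{sec:select}.

\subsection{Related Work}

Gale and Stegeman \cite{GS01} solved the two-buyer auction with complete information and proved that its prices decline. Bae et al.\ \cite{Bae08,Bae09} stated the $1-1/e$ efficiency bound for concave valuations. Ahunbay, Lucier and Vetta \cite{ALV20} identified gaps in the argument and proved the bound for buyers who do not overbid. Ahunbay and Vetta \cite{AV23} proved it without that assumption. Narayan, Prebet and Vetta \cite{NPV19} showed that prices need not decline with three buyers, and offered this as one reason why the multi-buyer case has resisted quantitative analysis.

Paes Leme, Syrgkanis and Tardos \cite{PST12} treated each round as an auction with externalities and characterized the bids that survive iterated elimination. We use their refinement. They proved a price of anarchy of at most $2$ for unit-demand bidders, later extended to incomplete information and to learning outcomes \cite{ST12,ST13}, and an unbounded one for submodular bidders and heterogeneous items.

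The closest results to ours are those of Feldman et al.\ \cite{FLS13} and of Hassidim and Mansour \cite{HM15}. From the former we take the outline of the bad outcome: high-value bidders stay out of the early rounds, because a single purchase would set off competition and cost them a final reward. The latter give a linear lower bound with identical items and two additive bidders, for unrefined subgame perfect equilibria. That example has a bidder with value $1$ threatening to bid $m$ for the last item. They present it as a reason to refine the solution concept, and it disappears when dominated strategies are eliminated. They also show that, under their own refinement, a suitable adaptive order yields the optimal allocation for unit-demand bidders.

Using several equilibria of a late subgame to discipline earlier play is the idea behind the finite-horizon folk theorem of Benoit and Krishna \cite{BK85}. That theorem does not apply here, since every sale changes the game that remains. Finally, other simple formats do have constant price of anarchy for identical items and concave valuations, including discriminatory auctions \cite{KMST13} and draft auctions \cite{DMS13}.

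\section{Model and Preliminaries}

There are $m$ identical items and $n$ bidders. Bidder $i$ has value $v_i(x)$ for $x$ items, where $v_i$ is nondecreasing and concave and $v_i(0)=0$. Valuations are common knowledge and utilities are quasi-linear. We write $[x]_+=\max\{x,0\}$.

\paragraph{Sequential auctions.}
One item is sold in each round, and the highest bidder pays his bid. As is customary, a bid $p\ge0$ may carry infinitesimal increments, written $p^+,p^{++},\dots$, which affect the ranking but not the payment. Remaining ties are broken by an arbitrary fixed priority order.

As in \cite{PST12,HM15}, we consider pure strategies that depend on the past only through who won each item. A \emph{node} $\tau$ is a sequence of past winners, and $\tau i$ is the node that follows if $i$ wins next. Given a strategy profile, let $u_i(\tau)$ be the utility that $i$ collects from $\tau$ onward, and let $\mu_i(\tau)$ be his marginal value for one more item. The \emph{willingness} of $i$ against $j$ at $\tau$ is
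\[
w_{ij}=\mu_i(\tau)+u_i(\tau i)-u_i(\tau j).
\]
This is the highest price at which $i$ would rather win than see $j$ win.

\paragraph{Elimination of dominated strategies.}
A set $G$ of bidders \emph{sustains} a price $p>0$ at a node if every $i\in G$ has $w_{ij}\ge p$ for some $j\in G\setminus\{i\}$. A bid of $p>0$, with or without increments, is \emph{credible} if the bidder belongs to a set that sustains $p$. Zero bids are always credible.

The largest credible bid of a bidder is his \emph{dropout price} in the ascending procedure of Paes Leme et al.\ \cite{PST12}. They show that, in a single round with given continuation utilities, the bids that survive iterated elimination of weakly dominated strategies are exactly those between zero and the dropout price (see also \cite[Section~2.3]{NPV19}). As in those papers, we apply the elimination round by round.

\begin{definition}
A subgame perfect equilibrium is \emph{natural} if every bid at every node, on or off the equilibrium path, is credible.
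\end{definition}

The following standard facts are proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item[(a)] In a natural equilibrium all continuation utilities are nonnegative. If $i$ wins at price $p$ at some node, then $w_{ki}\le p$ for all $k\ne i$. If moreover $p>0$, then some other bidder $j$ also bids $p$, up to increments, and $w_{ij}\ge p$.
\item[(b)] Fix a node $\tau$ and a natural equilibrium of each subgame $\tau k$. Suppose that $i\ne j$, $p>0$, $w_{ij}\ge p$, $w_{ki}\le p$ for all $k\ne i$, and $j$ belongs to a set that sustains $p$. Let $i$ bid $p^+$, let $j$ bid $p$, and let everyone else bid $0$. This gives a natural equilibrium of the subgame $\tau$. The condition on $j$ is automatic if $w_{ji}=p$.
\item[(c)] Every subgame has a natural equilibrium.
\end{enumerate}
\end{lemma}

In part (b) we call $j$ the \emph{runner-up}.

\paragraph{Price of anarchy.}
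The welfare of an outcome is the bidders' total value for the items they receive. The price of anarchy is the largest ratio of the optimal welfare to the welfare of a natural equilibrium.

It is at most $m$, by an argument that also appears in \cite{HM15}. Let $i$ maximize $v_i(1)$ and let $p$ be the first price. Bidder $i$ could take the first item and then bid zero, so his utility is at least $v_i(1)-p$. The revenue is at least $p$, so the welfare is at least $v_i(1)$. The optimum is at most $m\,v_i(1)$.

\section{A Simple Example}\label{sec:example}

We first illustrate what a third bidder changes. There are four items. Bidder $A$ wants one item and values it at $1$. Bidder $B$ wants three items, bidder $C$ wants one, and both have value $3$ per item. Total demand is five, so someone will be one item short.

Bidder $B$ has two options. He can keep $A$ out by paying $1$ for each of three items, which gives him utility $6$. Then $C$ must also outbid $A$, and has utility $2$. Or he can let $A$ win the first item at price $1$. With $A$ gone, $B$ does best to concede one item to $C$ and take the other two for free. His utility is again $6$, but now $C$ pays nothing and has utility $3$.

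Both outcomes are natural equilibria. The two bidders who decide between them are indifferent, while the bystander $C$ is not. If this situation arises late in a longer auction, the choice can depend on what $C$ did earlier. He can therefore be rewarded or punished without any bidder making a dominated bid. With two bidders there is no bystander, and payoffs are unique.

\section{Lower Bound for Identical Items}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $m\ge22$ there is an instance with $m$ identical items and four bidders with concave valuations in which the optimal welfare exceeds $m+58$ and some natural equilibrium has welfare below $79$. Hence the price of anarchy is $\Theta(m)$ for every $n\ge4$.
\end{theorem}

\noindent\textbf{Informal Description.}
Three large bidders value every item at least $f\approx1$, and each values his first few items somewhat more. A fourth bidder values items at almost nothing. Under competition, every item sells to a large bidder at price $f$. In our equilibrium the large bidders instead let the fourth bidder take all but the last $21$ items almost for free. If one of them takes an early item, competition resumes.

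For this threat to work, each large bidder must do better in the last $21$ rounds than under competition, by about the value of one item. Here identical items are an obstacle. We cannot reserve special items for the end as a reward, since a bidder who deviates early collects his highest marginal values at once. The reward must come from prices below $f$, although three bidders would each pay $f$ for every item.

We obtain such prices in three stages. First, we use the tie of Section~\ref{sec:example} to build equilibria in which $A$ pays his full value for the last item he especially wants. Second, we use these as threats to make $A$ the bidder who goes short, in states where $B$ or $C$ otherwise would. Third, we reach a state in which both $B$ and $C$ prefer a win by $A$ to winning themselves at any price above $f-1$. The price then drops. Three more rounds of this kind give every large bidder the required reward.

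\medskip\noindent\textbf{The Lower Bound.}
Let $\eta=1/(4m)$ and $f=1+\eta$. The marginal values are as follows.
\begin{center}
\begin{tabular}{c||l|c}
bidder & \ first items & \ all later items\ \\\hline
$A$ & \ $f+1$ for the first $4$ & $f$\\
$B$, $C$ & \ $f+3$ for the first $9$ & $f$\\
$S$ & \ $2\eta$ for the first $m-21$\ \ & $0$
\end{tabular}
\end{center}
We call $A,B,C$ the \emph{large} bidders, with \emph{premiums} $h_A=1$ and $h_B=h_C=3$. The optimal welfare is $fm+4+27+27>m+58$.

The \emph{residual demand} $d_i$ of a large bidder is the number of further items on which he earns his premium. He is \emph{sated} if $d_i=0$. The \emph{state} of a node is $(a,b,c)=(d_A,d_B,d_C)$. If $t$ items remain, the \emph{excess} is
\[
E=a+b+c-t .
\]
It is unchanged when an unsated large bidder wins, and it grows by one when anyone else wins. Initially $E=22-m\le0$.

We write prices as $f+q$ and call $q$ the \emph{markup}. The \emph{loss} of a large bidder at a node is
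\[
\ell_i(\tau)=h_id_i-u_i(\tau).
\]
It equals $h_i$ times the demand he leaves unmet, plus the markups he pays. A loss of zero is what he would get by meeting his demand at price $f$. From the definitions,
\begin{equation}\label{eq:w}
w_{ij}=f+\ell_i(\tau j)-\ell_i(\tau i)
\end{equation}
for every large bidder $i$ and every $j\ne i$.

The willingness of $S$ is at most his total remaining value, which is less than $1/2$. So he never bids $1/2$ or more. Lemmas~\ref{lem:sated}--\ref{lem:end} use only this fact and $f>1$, and they hold for arbitrary residual demands.

Our equilibria are built one round at a time. Suppose that natural equilibria have been chosen for the successors of a node, and let $\ell^i$ be the loss vector, in the order $A,B,C$, that results after the large bidder $i$ wins. Let $\{i,j,k\}=\{A,B,C\}$. The \emph{step} $(i,j,q)$ has winner $i$, runner-up $j$ and markup $q$. It is \emph{valid} if
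\begin{equation}\label{eq:valid}
\ell^j_i-\ell^i_i\ge q,\qquad \ell^i_j-\ell^j_j=q,\qquad \ell^i_k-\ell^k_k\le q,
\end{equation}
and either $q\ge0$, or $q=-1$ and $S$ has no value left. By \eqref{eq:w} and Lemma~\ref{lem:round}(b), a valid step gives a natural equilibrium. Its loss vector is $\ell^i$ with $q$ added to coordinate $i$. Whenever we do not specify a continuation, we use an arbitrary natural equilibrium.

\medskip\noindent\textbf{Competitive Play.}
Once a large bidder is sated, prices cannot fall below $f$. The following lemma is proved in Appendix~\ref{app:sated}.

\begin{lemma}\label{lem:sated}
Consider any natural equilibrium of a subgame that starts with some large bidder sated. Then $S$ wins nothing, every price is at least $f$, and every sated bidder has loss zero. If $E\le0$, all losses are zero. If only one large bidder $i$ is unsated, his loss is $h_i[E]_+$.
\end{lemma}

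Next we construct the equilibria that serve as our default threats. Define
\[
R(a,b,c)=
\begin{cases}
\bigl(1,\ [b-3a+3]_+,\ [c-3a+3]_+\bigr)&\text{if }\max\{b,c\}\le3a,\\[2pt]
\bigl(0,\ 3\cdot\mathbf 1_{b\ge c},\ 3\cdot\mathbf 1_{c\ge b}\bigr)&\text{otherwise.}
\end{cases}
\]
In the first case $A$ goes short. In the second, whichever of $B$ and $C$ has the larger demand goes short.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item[(i)] Every node with $E\le0$ has a natural equilibrium in which all losses are zero and $S$ wins nothing.
\item[(ii)] Every node with $E=1$ has a natural equilibrium with losses $R(a,b,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on $t$. For (i), use Lemma~\ref{lem:sated} if a large bidder is sated. Otherwise a win by any large bidder keeps $E\le0$. All the vectors $\ell^i$ can then be taken to be zero, and the step $(A,B,0)$ is valid.

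For (ii), if only one large bidder is unsated, then Lemma~\ref{lem:sated} gives exactly the losses $R$. This includes $t=0$. So suppose that at least two are unsated, and by symmetry that $b\ge c$. Then $b\ge1$. After an unsated bidder wins, we continue with the equilibrium given by induction. In each case below the winner and the runner-up are unsated and $q\ge0$. If the third bidder is sated, his condition in \eqref{eq:valid} holds by Lemma~\ref{lem:sated}. Recall also that all entries of $R$ are nonnegative.
\begin{itemize}
\item \emph{Case 1: $b\le3a-3$.} Use $(B,A,0)$. Here $\ell^B=(1,0,0)$ and $\ell^A_A=1$. The three differences in \eqref{eq:valid} are at least $0$, exactly $0$, and at most $0$.
\item \emph{Case 2: $3a-3<b\le3a$.} Use $(B,A,1)$. Here $\ell^A_A=0$ and $\ell^A_B=3$, while $\ell^B=R(a,b,c)-(0,1,0)$, so $\ell^B_A=1$ and $\ell^B_B\le2$. The first difference is at least $1$ and the second is exactly $1$. If $C$ is unsated, the third is $[c-3a+3]_+-[c-3a+2]_+\le1$.
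\item \emph{Case 3: $b=c>3a$.} Use $(B,C,3)$. Here $\ell^B=(0,0,3)$ and $\ell^C=(0,3,0)$. The differences are $3$, $3$, and at most $0$.
\item \emph{Case 4: $b>3a$ and $b>c$.} Let $i\in\{A,C\}$ be unsated and use $(i,B,0)$. Here $\ell^i=(0,3,0)$. We also have $\ell^B_B=3$. If $b-1>3a$, this is because $b-1\ge c$. If $b-1=3a$, then $a\ge1$, since two bidders are unsated, and the first line of $R$ gives $3$. The differences are at least $0$, exactly $0$, and at most $0$.
\end{itemize}
In each case the resulting loss vector is $R(a,b,c)$. \qed
\end{proof}

We also write $R$ for the equilibria of part (ii).

\medskip\noindent\textbf{The Endgame.}
We now show that all three large bidders can do better than under competition, even though one of them goes short.

\begin{lemma}\label{lem:end}
Consider a node with state $(4,9,9)$ and $E=1$ at which $S$ has no value left. It has a natural equilibrium with losses $(-1,-1,-1)$.
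\end{lemma}

\begin{table}[t]
\centering
\caption{The endgame equilibria. All nodes have $E=1$, and a star denotes a nonnegative number. The last column lists the three differences in \eqref{eq:valid}.}
\label{tab:end}
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{$
\begin{array}{l||c|c|l|l|l|c|c}
\text{name}&\text{state}&\text{step}&\text{after $A$ wins}&\text{after $B$ wins}&\text{after $C$ wins}&\text{losses}&\text{differences}\\\hline
P_1&(1,3,1)&(A,B,1)&R:(0,3,0)&R:(1,2,1)&R:(1,3,0)&(1,3,0)&1,\ 1,\ 0\\
P_r,\ r\ge2&(1,r{+}1,r)&(A,B,1)&R:(0,3,0)&T_r:(1,2,*)&R:(*,*,*)&(1,3,0)&1,\ 1,\ {\le}\,0\\
Q_2&(1,3,2)&(C,B,1)&R:(0,3,0)&T_2:(1,2,2)&P_1:(1,3,0)&(1,3,1)&2,\ 1,\ 1\\
Q_r,\ r\ge3&(1,r{+}1,r)&(C,B,1)&R:(0,3,0)&T_r:(1,2,3)&R:(0,3,0)&(0,3,1)&3,\ 1,\ 0\\
T_r,\ r\ge3&(1,r,r)&(B,C,2)&R:(0,3,3)&\bar P_{r-1}:(1,0,3)&Q_{r-1}:(*,3,1)&(1,2,3)&3,\ 2,\ 1\\\hline
Y_r,\ r\ge3&(2,r{+}1,r)&(B,A,0)&P_r:(1,3,0)&Z_r:(1,0,0)&R:(*,*,*)&(1,0,0)&3,\ 0,\ {\le}\,0\\
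Z_r,\ r\ge4&(2,r,r)&(C,A,0)&T_r:(1,2,3)&R:(*,*,*)&Y_{r-1}:(1,0,0)&(1,0,0)&3,\ 0,\ {\le}\,0\\\hline
X_1&(3,8,8)&(A,B,-1)&Z_8:(1,0,0)&R:(1,1,2)&R:(1,2,1)&(0,0,0)&0,\ {-1},\ {-1}\\
X_2&(3,9,8)&(B,A,-1)&Y_8:(1,0,0)&X_1:(0,0,0)&R:(1,3,1)&(0,-1,0)&0,\ {-1},\ {-1}\\
X_3&(3,9,9)&(C,A,-1)&Z_9:(1,0,0)&R:(1,2,3)&X_2:(0,-1,0)&(0,-1,-1)&0,\ {-1},\ {-3}\\
X_4&(4,9,9)&(A,B,-1)&X_3:(0,-1,-1)&R:(1,0,0)&R:(1,0,0)&(-1,-1,-1)&1,\ {-1},\ {-1}
\end{array}$}
\end{table}

\begin{proof}
Each row of Table~\ref{tab:end} defines an equilibrium by giving its first step and the continuation after each large bidder wins. There are two base cases. We let $T_2$ be $R$ at state $(1,2,2)$, with losses $(1,2,2)$. We let $Z_3$ be $R$ at state $(2,3,3)$, with losses $(1,0,0)$. The equilibrium $\bar P_r$ is $P_r$ with the roles of $B$ and $C$ exchanged.

All large bidders are unsated in every row. A win by one of them therefore keeps $E=1$ and lowers his coordinate of the state by one. Each continuation listed is defined at exactly the resulting state. That state has one item fewer, so the definitions are not circular. The last column shows that every step satisfies \eqref{eq:valid}. Negative markups occur only in $X_1,\dots,X_4$, which we use only when $S$ has no value left. By induction on the number of items, every row is a natural equilibrium with the stated losses. The lemma is row $X_4$. \qed
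\end{proof}

The three blocks of the table are the three stages described earlier. Row $P_1$ is the second outcome of Section~\ref{sec:example}. In $P_r$ and $Q_r$, bidder $B$ bids a markup of $1$ because winning would lead to $T_r$, where his loss is $2$ instead of $3$. Someone has to outbid him, and we can choose whether it is $A$ or $C$. These two possibilities in turn support $T_{r+1}$. In $Y_r$ and $Z_r$, bidder $A$ has loss $1$ whether or not he takes the current item, so he lets $B$ and $C$ meet their demands at price $f$. In $X_1$, bidders $B$ and $C$ would each give up this arrangement by winning, so $A$ wins at price $f-1$.

\medskip\noindent\textbf{The First $m-21$ Rounds.}
Let $\tau_s$ be the node at which $s$ items have been sold, all to $S$. At $\tau_{m-21}$ the state is $(4,9,9)$, the excess is $1$, and $S$ has no value left. There we play the equilibrium of Lemma~\ref{lem:end}.

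Now let $s<m-21$, and suppose that $\tau_{s+1}$ has a natural equilibrium with losses $(-1,-1,-1)$. At $\tau_s$ we have $E\le0$. If a large bidder wins, we continue with the equilibrium of Lemma~\ref{lem:base}(i). By \eqref{eq:w}, each large bidder $i$ has
\[
w_{iS}=f-1-0=\eta .
\]
Bidder $S$ gets nothing after a win by $A$, so $w_{SA}\ge2\eta$. By Lemma~\ref{lem:round}(b), there is a natural equilibrium in which $S$ wins at price $\eta$, with $A$ as runner-up. The losses at $\tau_s$ are again $(-1,-1,-1)$.

Backward induction gives a natural equilibrium of the whole auction in which $S$ wins $m-21$ items. The large bidders receive $21$ items, and the premiums on any $21$ items total at most $18\cdot3+3=57$. The welfare is therefore at most
\begin{equation}\label{eq:welfare}
21f+57+2\eta(m-21)<79 .
\end{equation}
For $n>4$ we add bidders with no value for any item. The argument treats them exactly as it treats $S$ when he has no value left. Together with the upper bound of $m$, this proves Theorem~\ref{thm:main}. \qed

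\section{Extensions of the Lower Bound}\label{sec:ext}

\paragraph{Gross substitutes and the order of sale.}
A concave function of the number of items satisfies the gross substitutes condition \cite{KC82}. Our instance even has a Walrasian equilibrium at the uniform price $f$. Since the items are identical, the equilibrium above works however the seller orders them. This answers the ordering question of \cite{FLS13} in the negative for the price of anarchy.

\begin{corollary}
There are instances with four gross substitutes bidders whose price of anarchy is $\Omega(m)$ under every rule for ordering the items. This includes rules that are adaptive or randomized and that depend on the valuations.
\end{corollary}

\paragraph{Nearly additive valuations.}
For additive valuations, natural equilibria are efficient \cite{PST12}. This guarantee is very fragile, because the reward of Lemma~\ref{lem:end} can be doubled every three rounds.

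\begin{theorem}\label{thm:near}
There is a constant $\kappa$ such that, for all $0<\epsilon\le1/2$ and $m\ge\kappa\log(1/\epsilon)$, there is an instance with four concave bidders and price of anarchy $\Omega(m/\log(1/\epsilon))$ in which, for all $x\le m$,
\[
x\le v_i(x)\le x+\epsilon\quad(i=A,B,C),\qquad 0\le v_S(x)\le\epsilon .
\]
\end{theorem}

\begin{proof}
Fix an integer $k\ge0$ and let $m\ge22+3k$. Change the instance by setting $f=2^k+\eta$, raising the initial demands to $(4+k,9+k,9+k)$, and giving $S$ value $2\eta$ for the first $m-21-3k$ items only. The premiums stay the same, and Lemmas~\ref{lem:sated}--\ref{lem:end} still apply.

Consider nodes with $E=1$ at which $S$ has no value left. We claim that, for $0\le r\le k$, the state $(4+r,9+r,9+r)$ has a natural equilibrium in which all three losses are $-2^r$. For $r=0$ this is Lemma~\ref{lem:end}. To pass from $r$ to $r+1$, we place three rounds before the equilibrium already constructed. In these rounds $C$, then $B$, then $A$ wins, each at the price $p=f-2^r>0$. If a different large bidder wins, play continues with $R$.

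Consider one of these rounds, with winner $i$ and large losers $j,j'$. After $i$ wins, every loss is at most $-2^r$. Under $R$, every loss is nonnegative. By \eqref{eq:w}, $w_{ji}\le p$, $w_{j'i}\le p$ and $w_{ij}\ge f$. The willingness of $S$ is zero.

It remains to check that $j$ can credibly bid $p$. Every state at which we switch to $R$ has $a\ge4+r$ and $\max\{b,c\}\le10+r\le3a$, so the loss of $A$ there is $1$. After a deviating win by $B$ or $C$ we have $a=5+r$, and the deviator's demand is at most $9+r\le3a-3$, so his loss is $0$. In both cases a loser's loss after his own win is at most his loss after the other loser's win. Hence $w_{jj'}\ge f$ and $w_{j'j}\ge f$, so $\{j,j'\}$ sustains $p$. Lemma~\ref{lem:round}(b) applies. Each bidder wins one of the three rounds, so all losses become $-2^{r+1}$. This proves the claim.

As in Section~\ref{sec:main}, $S$ now wins the first $m-21-3k$ items at the price $f-2^k=\eta$. The welfare is at most $(21+3k)(f+3)+\frac12\le(85+12k)f$, while the optimum is at least $mf$. Divide all values by $f$. The required bounds on the valuations hold once $3(9+k)2^{-k}\le\epsilon$, which is true for some $k=O(\log(1/\epsilon))$. \qed
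\end{proof}

\paragraph{Second-price auctions.}
By Lemma~\ref{lem:round}(a), the two highest bids at every node of a natural equilibrium agree up to increments. Payments are therefore the same under the second-price rule. Under that rule a loser who overtakes the winner still pays the current price, and the winner can change the outcome only by conceding. So the same strategies form a subgame perfect equilibrium of the sequential second-price auction, as observed in \cite{PST12}. Losing bids up to the dropout price survive iterated elimination of bids that are weakly dominated by a lower bid, which is the refinement used for second-price auctions in \cite{NPV19}. Both lower bounds carry over to that model.

\paragraph{Revenue and prices.}
In the equilibrium of Theorem~\ref{thm:main}, the first $m-17$ items sell for $\eta$ and the last $17$ sell for $1+\eta$. The revenue is $17+\frac14$, whereas competitive play yields more than $m$. Prices rise along the path by a factor of $4m+1$, while with two bidders they never rise \cite{GS01}.

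\section{The Impact of Equilibrium Selection}\label{sec:select}

A bad equilibrium would matter less if the bidders had a reason to avoid it. In our instance they have a reason to choose it. Call an outcome \emph{competitive} if every item goes to a large bidder at price $f$ and all large bidders end up sated. Such an outcome is efficient, and gives $A,B,C,S$ the utilities $4,27,27,0$.

\begin{theorem}\label{thm:select}
In the instance of Theorem~\ref{thm:main}, every natural equilibrium either has a competitive outcome or has welfare below $79$. All four bidders strictly prefer the equilibrium of Section~\ref{sec:main} to a competitive outcome. Hence every natural equilibrium that is not strictly Pareto dominated by another one has welfare below $79$.
\end{theorem}

\begin{proof}
Fix a natural equilibrium. We first show, by induction on $t$, that
\begin{equation}\label{eq:guar}
\text{at every node with $E\le0$, every large bidder has loss at most $0$.}
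\end{equation}
If a large bidder is sated, this follows from Lemma~\ref{lem:sated}. Otherwise a win by any large bidder leads to a node where \eqref{eq:guar} holds. Let $i$ win at the current node $\tau$ with markup $q$.
\begin{itemize}
\item Suppose $q\le0$. Every large bidder $k$ has $\ell_k(\tau)\le\ell_k(\tau k)+q\le0$. The first inequality is an equality if $k=i$, and follows from $w_{ki}\le f+q$ otherwise.
\item Suppose $q>0$. Then $i$ is large, and so is the bidder $j$ of Lemma~\ref{lem:round}(a), because $S$ never bids this much. A large loser $k$ has $\ell_k(\tau)=\ell_k(\tau i)\le0$. The winner has $\ell_i(\tau)\le\ell_i(\tau j)\le0$, since $w_{ij}\ge f+q$.
\end{itemize}

Now let $\tau^*$ be the first node on the equilibrium path at which $E\ge1$ or some large bidder is sated. It exists because $E=a+b+c$ at the end of the auction. Before $\tau^*$, only wins by $S$ increase $E$. So if $E\ge1$ at $\tau^*$, then $S$ has won $m-21$ items, and the welfare is below $79$ by \eqref{eq:welfare}.

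Otherwise $E\le0$ at $\tau^*$ and some large bidder is sated. By Lemma~\ref{lem:sated}, all losses at $\tau^*$ are zero, $S$ wins nothing more, and later prices are at least $f$. It follows that all demands are met and all later prices equal $f$.

We move backward along the path from $\tau^*$. Let $i$ win at $\tau$ with markup $q$, and suppose that all losses at $\tau i$ are zero. Some large bidder $k$ loses at $\tau$, and
\[
0=\ell_k(\tau i)\le\ell_k(\tau k)+q\le q
\]
by Lemma~\ref{lem:round}(a) and \eqref{eq:guar}. The price is thus at least $f$, so $i$ is large. His loss at $\tau$ is $q$, so $q=0$ by \eqref{eq:guar}, and all losses at $\tau$ are zero. By induction the outcome is competitive.

Finally, the equilibrium of Section~\ref{sec:main} gives the utilities $5$, $28$, $28$ and $\eta(m-21)>0$. \qed
\end{proof}

Three questions remain open. The first is the price of anarchy with exactly three bidders. The second is the price of stability: does every instance with identical items have \emph{some} natural equilibrium that is approximately efficient? Ours does, by Lemma~\ref{lem:base}(i). The third concerns narrower classes of strategies. Our equilibrium depends on the order in which the earlier items were won, and it does not have every bidder bid his full dropout price. We do not know the price of anarchy when bids may depend only on the number of items each bidder holds, as in \cite{NPV19}.

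\appendix

\section{Equilibria of a Single Round}\label{app:round}

We prove Lemma~\ref{lem:round}. Part (c) is due to \cite{PST12}, and we include a proof under our conventions.

\paragraph{Part (a).}
A bidder can always bid zero, so utilities are nonnegative. A loser can win at price $p$ by adding increments to the winning bid, so $w_{ki}\le p$. Let $p>0$, and let $j$ be the bidder who ranks second. If his bid were below $p$ by a real amount, the winner could pay less and reach the same node. So $j$ bids $p$, up to increments. The winner could concede to $j$ by bidding zero, so $w_{ij}\ge p$.

\paragraph{Part (b).}
The game has finitely many rounds, so it suffices to rule out deviations in a single round. A loser can change the outcome only by winning at a price of at least $p$. This does not help him, since $w_{ki}\le p$. The winner can only pay more or concede to $j$. This does not help him, since $w_{ij}\ge p$. The bid of $j$ is credible by assumption. Adding $i$ to a set that contains $j$ and sustains $p$ gives another such set, so the bid of $i$ is credible too. If $w_{ji}=p$, then $\{i,j\}$ sustains $p$.

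\paragraph{Part (c).}
By backward induction, fix natural equilibria of all the successors of a node. Let $p$ be the largest price sustained by some set, or $0$ if there is none. Draw an arc from $j$ to $i$ whenever $w_{ij}>p$. This graph has no directed cycle, since a cycle would sustain a price above $p$.

Suppose $p>0$, and let $G$ sustain $p$. Start at a member of $G$ and follow arcs until reaching a bidder $i$ with no outgoing arc. Add all the visited bidders to $G$, which then still sustains $p$. We have $w_{ki}\le p$ for all $k\ne i$, and $w_{ij}\ge p$ for some $j\in G\setminus\{i\}$. So part (b) applies.

Suppose $p=0$. Start at the bidder who wins when everyone bids $0$, and follow arcs until reaching a bidder $i$ with no outgoing arc. If no arc was followed, let everyone bid $0$. Otherwise let $i$ bid $0^{++}$, let his predecessor on the path bid $0^+$, and let the others bid $0$. In both cases no bidder gains by deviating, and all bids are credible. \qed

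\section{Subgames with a Sated Bidder}\label{app:sated}

We prove Lemma~\ref{lem:sated}. Let $K$ be a sated large bidder, and call the other two large bidders $1$ and $2$. Either of them may be sated as well. Throughout, $\{i,j\}=\{1,2\}$. A \emph{position} is a triple $x=(d_1,d_2,t)$, with excess $E=d_1+d_2-t$. We write $x^i$ for the position after $i$ wins, and $x^0$ for the position after $K$ or $S$ wins.

\paragraph{The two-bidder recursion.}
We first analyze the recursion of Gale and Stegeman \cite{GS01}, written in terms of losses. For $t=0$ let $\lambda_i(x)=h_id_i$. For $t\ge1$ let
\[
\omega_i(x)=\lambda_i(x^j)-\lambda_i(x^i),\qquad
q(x)=\min\{\omega_1(x),\omega_2(x)\},\qquad
\lambda_i(x)=\lambda_i(x^i)+q(x).
\]
Call a bidder with the larger $\omega$ the winner at $x$, breaking ties arbitrarily. Then $\lambda_i(x)\le\lambda_i(x^j)$, with equality if $j$ is the winner. Following the winners gives a path from $x$. The number $\lambda_i(x)$ equals $h_i$ times the demand of $i$ left at the end of this path, plus the markups $q$ of the rounds he wins. We need three properties.

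\medskip\noindent
\emph{(D1) Markups are nonnegative and do not increase along the path.}
This is the declining price theorem of \cite{GS01}. If $i$ wins at $x$ and $t\ge2$, then
\[
q(x)=\lambda_j(x)-\lambda_j(x^j)\ \ge\ \lambda_j(x^i)-\lambda_j\bigl((x^j)^i\bigr)=q(x^i),
\]
because $(x^j)^i=(x^i)^j$. For $t=1$, $\omega_i$ equals $h_i$ if $d_i>0$ and equals $0$ otherwise. This proves (D1), and also shows that $\lambda_i\ge0$.

\medskip\noindent
\emph{(D2) $\lambda_i(x)\le h_i\min\{d_i,[E]_+\}$. If $d_j=0$, then $\lambda_i(x)=h_i[d_i-t]_+$ and, for $t\ge1$, $q(x)=0$.}
Iterating $\lambda_i(x)\le\lambda_i(x^j)$ down to $t=0$ gives $\lambda_i\le h_id_i$. So if $d_j=0$, then $\lambda_j$ vanishes at $x$ and at its successors. Hence $\omega_j=0$, and $q(x)=0$ by (D1). Iterating $\lambda_i(x)=\lambda_i(x^i)$ now gives $\lambda_i(x)=h_i[d_i-t]_+$. For general $x$ with $d_j\le t$, apply $\lambda_i(x)\le\lambda_i(x^j)$ exactly $d_j$ times. This leaves $E$ unchanged and gives $\lambda_i(x)\le h_i[E]_+$. If $d_j>t$, then $E>d_i$ and the bound $h_id_i$ suffices.

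\medskip\noindent
\emph{(D3) Some $i$ has $\lambda_i(x)\ge h_i\min\{d_i,[E]_+\}$.}
This is clear for $t=0$. Suppose that both bidders are unsated at the start of the last round of the path. Then the last markup is $\min\{h_1,h_2\}$, and by (D1) all markups are at least this large. So a bidder $i$ with the smaller premium has $\lambda_i(x)\ge h_id_i$. Otherwise some bidder $j$ wins at least $d_j$ items. The other bidder $i$ then wins at most $t-d_j$ items, so $\lambda_i(x)\ge h_i[E]_+$.

\paragraph{The full game.}
We show by induction on $t$ that, in every natural equilibrium of the subgame, $S$ wins nothing, all prices are at least $f$, $\ell_K=0$, and $\ell_i=\lambda_i(x)$ for $i=1,2$. By (D2), this implies the lemma. The case $t=0$ is immediate, so let $t\ge1$.

By induction and \eqref{eq:w}, bidder $K$ has willingness $f$ against everyone, and $w_{ij}=f+\omega_i(x)$. So $K$ bids at most $f$. Also $S$ does not win, since $K$ would outbid him.

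\medskip\noindent
\emph{Case 1: $d_1d_2=0$ or $E\le-1$.}
At least two large bidders have willingness exactly $f$ against everyone. If $d_j=0$, these are $K$ and $j$. If $E\le-1$, all three do, because every successor has excess at most $0$ and hence zero losses. One of these bidders loses, so the price is at least $f$. At most one bidder has a willingness above $f$, so no higher price is sustained. The price is therefore $f$, and $\ell_K=0$.

In this case $q(x)=0$ and $\lambda_i(x)=h_i[d_i-t]_+$ for both $i$. Bidder $i$ can win the current item at price $f$, so $\ell_i\le\lambda_i(x^i)=\lambda_i(x)$. All prices are at least $f$ and he wins at most $t$ items, so $\ell_i\ge h_i[d_i-t]_+=\lambda_i(x)$.

\medskip\noindent
\emph{Case 2: $d_1,d_2>0$ and $E\ge0$.}
The position $x^0$ has excess $E+1$. By (D3) and (D2), some $i$ has
\[
\lambda_i(x^0)-\lambda_i(x^i)\ \ge\ h_i\min\{d_i,E+1\}-h_i\min\{d_i-1,E\}=h_i .
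\]
So $w_{iK}>f$, and $K$ does not win. The winner is one of the bidders $1,2$. Call him $i$, and let $q$ be the markup he pays.

Since $K$ and $j$ lose, $q\ge0$ and $q\ge\omega_j(x)$. If $q>0$, only the set $\{1,2\}$ can sustain the price, so $q\le q(x)$. If $q=0$, then $q\le q(x)$ by (D1). Thus $\omega_j(x)\le q\le q(x)\le\omega_j(x)$, and these numbers are all equal. It follows that $\ell_K=0$, that $\ell_i=\lambda_i(x^i)+q(x)=\lambda_i(x)$, and that $\ell_j=\lambda_j(x^i)=\lambda_j(x^j)+q(x)=\lambda_j(x)$. \qed

\end{document}
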